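\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\def\halmos{\hfill$\ \square$}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\E{\mathrm E}
\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title{On Information Loss in Quantum Statistical Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurement chosen without knowledge of the parameter can rarely extract all the quantum information in a statistical model. Barndorff-Nielsen, Gill and Jupp described the exceptional models for which it can. We determine how much is lost in the others. For $n$ copies of a positive, analytic, one-parameter model, the least average loss of Fisher information over all joint measurements converges to the average of an explicit curvature. A single sequence of measurements attains this limit for every prior. Adaptive measurement of one copy at a time loses an amount of exact order $\log n$ unless the model is one of the exceptional ones, and we find the sharp local coefficient. The upper and lower bounds are proved for smooth models.
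\end{abstract}

\section{Introduction}\label{s:intro}

The Fisher information $i(\theta;M)$ in the outcome of a measurement $M$ on $n$ copies of a quantum system is at most $nI(\theta)$, where $I(\theta)$ is the quantum information in one copy \citep{bc94}. For a real parameter, the bound is reached at any given value of $\theta$ by measuring the quantum score at that value. The experimenter, however, does not know $\theta$. The statistical question is what one measurement can achieve at all values of $\theta$ together.

\citet[Section 6.2]{bgj03} answered this question for exact attainment. Under smoothness, positivity and nondegeneracy conditions, they showed that some measurement attains the bound for all $\theta$ if and only if
\begin{equation}\label{e:qc}
\rho(\theta)=c(\theta)\exp\bigl(\tfrac12F(X;\theta)\bigr)\,\rho_0\,\exp\bigl(\tfrac12F(X;\theta)\bigr)
\end{equation}
for a single observable $X$ and a real function $F$. We call such models \emph{quasi-classical}. They are very special. For the remaining models it is known that a two-stage design makes the loss $nI(\theta)-i(\theta;M)$ of smaller order than $n$. This leaves open how small the loss can be, and which feature of the model controls it.

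Classical statistics has a theory of this kind, due to \citet{fisher25}, \citet{rao61} and \citet{efron75}. It measures the information lost on reducing a sample to an estimator, and expresses the answer as a curvature. That loss can be avoided by keeping the data. The quantum loss is incurred in obtaining the data, so it cannot be avoided in this way.

We show that, on average over $\theta$, the best joint measurement has
\[
i(\theta;M)=nI(\theta)-\Gamma(\theta)+o(1),
\]
where $\Gamma$ is given explicitly in Definition~\ref{d:curv}. We also show that adaptive measurement of separate copies incurs a loss of order $\log n$, whose coefficient vanishes identically just for the models (\ref{e:qc}).

\subsection{Overview}

Section~\ref{s:basic} expresses information loss as a squared distance. Section~\ref{s:main} defines two curvatures, states the results, works them out for spin-half, and compares them with earlier work. The lower bound for joint measurements is proved in Section~\ref{s:lower}, and measurements attaining it are constructed in Section~\ref{s:upper}. Section~\ref{s:adapt} treats adaptive measurements. Section~\ref{s:other} lists some questions which remain open.

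\section{Models, Measurements and Information Loss}\label{s:basic}

\subsection{The Basics}

A \emph{model} is an infinitely differentiable, one-to-one map $\theta\mapsto\rho(\theta)$ from an open interval $\Theta$ to the positive definite $d\times d$ density matrices, with $\dot\rho\neq0$ everywhere. A dot denotes differentiation in $\theta$, and the argument $\theta$ is often omitted. We fix a compact interval $K\subset\Theta$ of positive length. A \emph{weight} is a continuous function $w\ge0$ on $K$, and integrals in $\theta$ are over $K$. Constants $C$ do not depend on $n$, on $\theta\in K$, or on an arbitrary measurement under discussion.

We write
\[
A\circ B=\tfrac12(AB+BA),\qquad A\wedge B=-\ii(AB-BA).
\]
Both products preserve self-adjointness, and $\tr(A\,(B\wedge B'))=\tr((A\wedge B)B')$. The \emph{quantum score} $L=\rho_{/\!\!/\theta}$ is the self-adjoint solution of $\dot\rho=\rho\circ L$, and $I=\tr(\rho L^2)>0$. We have $\tr(\rho L)=0$ and $\tr(\rho\dot L)=-I$.

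Let $A^{(k)}$ denote a matrix $A$ acting on copy $k$, and put $A^{[n]}=\sum_{k\le n}A^{(k)}$. The state $\rho_n=\rho^{\otimes n}$ has quantum score $S=L^{[n]}$. For linear maps $X,Y$ from the space of $n$ copies into a Hilbert space, put
\[
\langle X,Y\rangle_\theta=\tr(\rho_nX^*Y),\qquad \|X\|_\theta=\|X\rho_n^{1/2}\|_2 .
\]
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm, while $\|\cdot\|$ is the operator norm. Note that $\|YX\|_\theta\le\|Y\|\,\|X\|_\theta$. The symbol $O_\theta(a_n)$ stands for a term whose norm $\|\cdot\|_\theta$ is at most $Ca_n$.

A measurement $M$ on $n$ copies, with any outcome space, has a density $m(x)$ of trace one with respect to $\nu=\tr M$. The outcome has density $p(x;\theta)=\tr(\rho_nm(x))$. By positivity of $\rho$, its score $s=\dot p/p$ is bounded and is smooth in $\theta$, uniformly in $x$.

\begin{defn}[Information loss]
The \emph{information loss} of $M$ is $\Delta(\theta;M)=nI(\theta)-i(\theta;M)$, where $i(\theta;M)=\E_\theta s^2$.\halmos
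\end{defn}

We call $M$ \emph{adaptive} if it measures the copies in turn, using on copy $j$ a measurement $M_j$ which depends measurably on the earlier outcomes. An arbitrary $M$ is called \emph{joint}.

\subsection{Loss as a Distance}

By Naimark's theorem, $M(\cdot)=V^*P(\cdot)V$ for an isometry $V$ and a projection-valued measure $P$. Write $f(P)=\int f\dd P$, and define the \emph{residual} and its compression by
\[
R=VS-s(P)V,\qquad G=V^*R .
\]
The matrix $G$ is self-adjoint, and $\|G\|_\theta\le\|R\|_\theta$. The following form of the Braunstein--Caves inequality is known; compare \citet{luwang21}.

\begin{lem}\label{l:dist}
For real, square-integrable $f$,
\[
\Re\langle f(P)V,R\rangle_\theta=0,\qquad
\|VS-f(P)V\|_\theta^2=\Delta(\theta;M)+\E_\theta(f-s)^2 .
\]
In particular, $\Delta(\theta;M)=\|R\|_\theta^2$.
\end{lem}

\begin{proof}
We have $\Re\langle f(P)V,VS\rangle_\theta=\int f\dot p\dd\nu=\E_\theta(fs)$, $\|f(P)V\|_\theta^2=\E_\theta f^2$ and $\|VS\|_\theta^2=nI$. Both identities follow on expanding.
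\end{proof}

\subsection{Sums over Copies}

If $A$ is self-adjoint and $\tr(\rho A)=0$, then $A^{[n]}$ is distributed as a sum of $n$ independent, bounded random variables of mean zero. Hence
\begin{equation}\label{e:mom}
\|(A^{[n]})^k\|_\theta\le C_k\,n^{k/2}\|A\|^k .
\end{equation}
Call a self-adjoint matrix $B$ on two copies \emph{centred} if it is invariant under exchange of the copies and $\tr_1((\rho\otimes\one)B)=0$, where $\tr_1$ is the partial trace over the first copy. In that case
\begin{equation}\label{e:pairs}
\Bigl\|\sum_{k<l}B^{(kl)}\Bigr\|_\theta^2=\binom n2\tr(\rho^{\otimes2}B^2).
\end{equation}
Indeed, each cross term contains a copy on which only one of the two factors acts, and tracing out that copy gives zero.

\section{Uniform Attainability to Second Order}\label{s:main}

\subsection{Two Curvatures}\label{ss:curv}

Put
\begin{equation}\label{e:N}
N=\rho^{\otimes2}\wedge(L\otimes L)=\dot\rho\otimes(\rho\wedge L)+(\rho\wedge L)\otimes\dot\rho .
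\end{equation}
Let $D$ be the self-adjoint solution of $\rho^{\otimes2}\circ D=N$, and let $I_2=\tr(\rho^{\otimes2}D^2)=\tr(ND)$. Thus $I_2$ is the quantum information in two copies about a rotation generated by $L\otimes L$. In a basis which diagonalises $\rho$, with eigenvalues $p_a$,
\begin{equation}\label{e:I2}
I_2=2\sum_{a,b,c,e}\frac{(p_ap_b-p_cp_e)^2}{p_ap_b+p_cp_e}\,|L_{ac}|^2|L_{be}|^2 .
\end{equation}
Since $0=\tr_1N=\rho\circ\tr_1((\rho\otimes\one)D)$, the matrix $D$ is centred. Since $\rho\wedge\dot\rho=\rho\circ(\rho\wedge L)$, the information $I_2$ is positive exactly on the open set
\[
\Theta_+=\{\theta:\rho\dot\rho\ne\dot\rho\rho\}.
\]

\begin{defn}[Joint and adaptive curvature]\label{d:curv}
Let $\beta=\tr(\rho\,(L\wedge\dot L))$. The \emph{joint curvature} is
\[
\Gamma=2\beta^2/I_2\quad\text{on }\Theta_+,\qquad\Gamma=0\quad\text{elsewhere}.
\]
The \emph{adaptive curvature} is
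\[
\kappa=\min\bigl\{\tr(\rho(\dot L-Y)^2):Y=Y^*,\ YL=LY\bigr\}.
\]
The minimiser is denoted by $Y(\theta)$.\halmos
\end{defn}

The matrix $-\dot L$ is the observable quantum information of \citet{bgj03}. Both curvatures measure its failure to commute with the score: $\kappa$ vanishes when the commutator does, and $\Gamma$ vanishes when the expectation of the commutator does.

The function $\Gamma$ is bounded on $K$, because
\[
|\beta|=|\tr((\rho\wedge L)\dot L)|\le C\|\rho\wedge L\|_2,\qquad
I_2\ge\|N\|_2^2\ge2\|\dot\rho\|_2^2\,\|\rho\wedge L\|_2^2 .
\]
In particular $\beta=0$ off $\Theta_+$. The matrix $Y(\theta)$ is an orthogonal projection of $\dot L$, so it too is bounded on $K$. Its limit points as $\theta\to\theta_0$ commute with $L(\theta_0)$, so $\kappa$ is lower semicontinuous. It is continuous wherever the number of distinct eigenvalues of $L$ is locally constant.

\subsection{The Least Possible Loss}

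\begin{thm}[Joint measurements]\label{t:joint}
\leavevmode
\begin{enumerate}
\item[(i)] For every sequence of measurements $M_n$ on $n$ copies and every weight $w$,
\[
\liminf_{n\to\infty}\int w(\theta)\,\Delta(\theta;M_n)\dd\theta\ \ge\ \int w\,\Gamma\dd\theta .
\]
\item[(ii)] There is a sequence $M_n$ for which $\Delta(\theta;M_n)$ is bounded in $n$ and $\theta\in K$, and
\[
\Delta(\theta;M_n)\le\Gamma(\theta)+o(1)
\]
uniformly on compact subsets of $K\cap\Theta_+$. If $K\subset\Theta_+$, the error can be taken to be $O(n^{-1/8})$.
\item[(iii)] If the model is analytic, or if $K\setminus\Theta_+$ has measure zero, then for every weight $w$
\[
\lim_{n\to\infty}\ \inf_M\int w(\theta)\,\Delta(\theta;M)\dd\theta=\int w\,\Gamma\dd\theta .
\]
If $K\subset\Theta_+$, then also $\lim_n\inf_M\sup_{\theta\in K}\Delta(\theta;M)=\max_K\Gamma$.
\end{enumerate}
\end{thm}

\begin{thm}[Adaptive measurements]\label{t:adapt}
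\leavevmode
\begin{enumerate}
\item[(i)] For every sequence of adaptive measurements $M_n$ and every weight $w$,
\[
\liminf_{n\to\infty}\frac1{\log n}\int w(\theta)\,\Delta(\theta;M_n)\dd\theta\ \ge\ \int w\,\frac{\kappa}{I}\dd\theta .
\]
\item[(ii)] There are adaptive measurements with $\sup_K\Delta(\theta;M_n)=O(\log n)$. On every sufficiently short subinterval of $K$ on which $\kappa$ is continuous, there are adaptive measurements with $\Delta(\theta;M_n)\le(\kappa(\theta)/I(\theta)+o(1))\log n$ uniformly.
\end{enumerate}
\end{thm}

\begin{cor}[Approximate uniform attainability]\label{c:main}
Suppose that the model is analytic.
\begin{enumerate}
\item[(i)] If some adaptive measurements satisfy $\int\Delta(\theta;M_n)\dd\theta=o(\log n)$, even along a subsequence, then the model has the form (\ref{e:qc}), and a loss of zero is attainable. Otherwise the least adaptive loss has exact order $\log n$.
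\item[(ii)] The least value of $\int\Delta(\theta;M)\dd\theta$ over joint measurements tends to zero if and only if $\tr(\rho\,[L,\dot L])=0$ for all $\theta$. Otherwise it has a finite positive limit.
\end{enumerate}
\end{cor}

Theorem~\ref{t:joint}(i), Theorem~\ref{t:joint}(ii) and Theorem~\ref{t:adapt} are proved in Sections \ref{s:lower}, \ref{s:upper} and \ref{s:adapt} respectively. The other statements follow from them.

\begin{proof}[Proof of Theorem~\ref{t:joint}(iii) and Corollary~\ref{c:main}]
We use the following fact \citep[see][]{goff81}: if an analytic self-adjoint family $A(\theta)$ commutes with its derivative on a subinterval, then all the $A(\theta)$ commute. To see this, pass to a smaller interval on which $A=\sum a_j\Pi_j$ has a constant number of distinct eigenvalues. There $0=\Pi_k\dot A\Pi_j=(a_j-a_k)\Pi_k\dot\Pi_j$ for $k\ne j$, and $\Pi_j\dot\Pi_j\Pi_j=0$. So the $\Pi_j$ are constant, and analytic continuation gives the claim.

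If $K\setminus\Theta_+$ is null, the first limit in (iii) follows from (i), (ii) and bounded convergence. For an analytic model, either $K\setminus\Theta_+$ is finite or all the states commute. In the latter case both sides of that limit are zero. The minimax statement follows by concentrating $w$ near a maximum of $\Gamma$. Part (ii) of the corollary is now immediate.

Under the hypothesis of part (i) of the corollary, Theorem~\ref{t:adapt}(i) gives $\kappa=0$ almost everywhere on $K$. Thus $L$ commutes with $\dot L$ on $K$, and so $L(\theta)=f(X;\theta)$ for one observable $X$. The linear equation $\dot\rho=\rho\circ L$ then has the unique solution (\ref{e:qc}), with $F=\int_{\theta_0}^\theta f$, $\rho_0=\rho(\theta_0)$ and $c=1$. By Lemma~\ref{l:dist}, measuring $X$ on each copy loses nothing. The last assertion follows from Theorem~\ref{t:adapt}(ii).
\end{proof}

\begin{rmk}
Averaging over $\theta$ is necessary, since measuring $L(\theta_0)$ on each copy gives $\Delta(\theta_0;M)=0$. The theorems also refine the quantum Cram\'er--Rao bound of \citet{helstrom76}. An unbiased estimator has variance at least $1/(nI)+\Delta/(nI)^2$. On average, the excess over Helstrom's bound is therefore asymptotically at least $\Gamma/(nI)^2$, and at least $\kappa\log n/(n^2I^3)$ for adaptive measurements.\halmos
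\end{rmk}

\begin{example}[Spin-half]
Let $\rho=\frac12(\one+\vec a(\theta)\cdot\vec\sigma)$ with $|\vec a|<1$. Then $L=l_0\one+(\dot{\vec a}-l_0\vec a)\cdot\vec\sigma$ for a scalar $l_0$, and hence
\[
\beta=2\det(\vec a,\dot{\vec a},\ddot{\vec a}).
\]
So for an analytic curve, the joint loss can be made to tend to zero exactly when the curve lies in a plane through the centre of the Poincar\'e sphere.

Now let $\vec a$ have known length $r\in(0,1)$, known colatitude $\eta\in(0,\pi)$, and unknown longitude $\theta$. Then $L=\dot{\vec a}\cdot\vec\sigma$, $I=r^2\sin^2\eta$ and $\beta=2r^3\sin^2\eta\cos\eta$. The score is off-diagonal in the eigenbasis of $\rho$, so (\ref{e:I2}) gives $I_2=8r^2I^2/(1+r^2)$. Projecting $\dot L$ onto the span of $\one$ and $L$ gives $\kappa=I-I^2$. Therefore
\[
\Gamma=(1+r^2)\cos^2\eta,\qquad \kappa/I=1-r^2\sin^2\eta .
\]
On the equator the joint loss tends to zero, while every adaptive scheme loses on average at least $(1-r^2+o(1))\log n$. Both coefficients vanish there as $r\to1$, in agreement with the great circle model of \citet{bg00}.\halmos
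\end{example}

\subsection{Relation to Earlier Work}

Exact uniform attainment is treated by \citet{young75}, \citet[Theorem 7.6]{an00} and \citet{bgj03}. \citet{nf23} extend the theory of efficient estimators, and \citet{mm22} obtain uniformly optimal measurements for pure states with an antiunitary symmetry. For analytic models, Corollary~\ref{c:main}(i) weakens the hypothesis of \citet{bgj03} from a loss of zero to an average loss of $o(\log n)$, and this threshold is sharp. No condition on the eigenvalues of the score is needed. First-order attainment by two-stage and adaptive designs is developed by \citet{hm98}, \citet{bg00}, \citet{gm00} and \citet{fujiwara06}.

Three recent papers are close to this one. \citet{dwc26} show that quantum U-statistics estimate polynomial functionals with variance within $O(n^{-2})$ of the Cram\'er--Rao bound. This gives a bounded loss when $\theta$ is such a functional with gradient along the score, but it does not give the least loss. \citet{ttk26} find first-order minimax constants for fixed measurements of a spin direction. \citet{asw26} find rates of convergence to the Holevo bound for several parameters at a \emph{known} parameter value. They too use commutator identities, Gaussian pointers and quadratic corrections to observables. With one parameter their excess risk is zero, whereas the loss studied here comes entirely from not knowing $\theta$. To our knowledge, the constant $\Gamma$ and the two theorems above are new.

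\section{A Lower Bound for Joint Measurements}\label{s:lower}

The classical score and its derivative are functions of the same outcome, so they commute. The quantum score and its derivative do not, and the residual has to make up the difference. This is the mechanism of the joint measurement inequality of \citet{ozawa04}. The extra difficulty here is that the derivative of the residual appears.

Fix $n$ and $M$, write $\Delta=\Delta(\theta;M)$, and put $S_1=\dot S+nI\one$. By (\ref{e:mom}), $\|S_1\|_\theta\le C\sqrt n$.

\begin{lem}\label{l:Rdot}
$\|\dot R\|_\theta\le C\sqrt n+n^{3/4}\sqrt\Delta$.
\end{lem}

\begin{proof}
Let $H=(\rho^{-1/2}\dot\rho\rho^{-1/2})^{[n]}$, so that $\dot\rho_n=\rho_n^{1/2}H\rho_n^{1/2}$. Then $|s|\le\|H\|\le Cn$, and hence $\|R\|\le Cn$. With $h=\dot s+nI$ we have $\dot R=VS_1-h(P)V$.

Differentiate the first identity of Lemma~\ref{l:dist} with a bounded $f$ held fixed, and then take $f=h$. This gives
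\[
\|h(P)V\|_\theta^2=\Re\langle h(P)V,VS_1\rangle_\theta
+\Re\tr\bigl((h(P)V\rho_n^{1/2})^*R\rho_n^{1/2}H\bigr).
\]
By the Cauchy--Schwarz inequality, $\|h(P)V\|_\theta\le\|S_1\|_\theta+\|R\rho_n^{1/2}H\|_2$. Split $H$ into its spectral parts with $|H|\le\lambda$ and $|H|>\lambda$, where $\lambda=n^{3/4}$. By (\ref{e:mom}),
\[
\|R\rho_n^{1/2}H\|_2\le\lambda\|R\|_\theta+\|R\|\,\lambda^{-4}\|H^5\|_\theta
\le n^{3/4}\sqrt\Delta+C\sqrt n .
\]
The lemma follows from the triangle inequality.
\end{proof}

\begin{prop}\label{p:finite}
For all $n$ and $M$, and every smooth $u$ supported in the interior of $K$,
\[
\int u\beta\le\int|u|\sqrt{I_2\Delta/2}
+\frac C{\sqrt n}\int(|u|+|\dot u|)\sqrt\Delta
+\frac2{n^{1/4}}\int|u|\,\Delta .
\]
\end{prop}

\begin{proof}
The matrix
\[
V^*s(P)\dot s(P)V=(VS-R)^*(V\dot S-\dot R)=S\dot S-S\dot G-G\dot S+R^*\dot R
\]
is self-adjoint. Therefore
\[
S\wedge\dot S=S\wedge\dot G+G\wedge\dot S+\ii(R^*\dot R-\dot R^*R).
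\]
Take the expectation in the state $\rho_n$, and eliminate $\dot G$ by introducing $\phi=\tr((\rho_n\wedge S)G)$. The result is
\begin{equation}\label{e:key}
n\beta=\dot\phi-\tr((\dot\rho_n\wedge S)G)-2\tr((\rho_n\wedge S_1)G)-2\Im\langle R,\dot R\rangle_\theta .
\end{equation}
For self-adjoint $X$ we have $|\tr((\rho_n\wedge X)G)|\le2\|X\|_\theta\sqrt\Delta$. So $\phi$ and the third term on the right of (\ref{e:key}) are at most $C\sqrt{n\Delta}$ in absolute value. By Lemma~\ref{l:Rdot}, the last term is at most $C\sqrt{n\Delta}+2n^{3/4}\Delta$ in absolute value.

For the second term, let $A$ solve $\rho\circ A=\dot\rho\wedge L$. Then $A$ is self-adjoint and $\tr(\rho A)=0$. Expanding over the copies and using (\ref{e:N}) gives
\[
\dot\rho_n\wedge S=\rho_n\circ\Bigl(\sum_{k<l}D^{(kl)}+A^{[n]}\Bigr).
\]
By (\ref{e:mom}), (\ref{e:pairs}) and the Cauchy--Schwarz inequality,
\[
|\tr((\dot\rho_n\wedge S)G)|\le\bigl(n\sqrt{I_2/2}+C\sqrt n\bigr)\sqrt\Delta .
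\]
Now multiply (\ref{e:key}) by $u/n$, integrate, and use $\int u\dot\phi=-\int\dot u\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:joint}(i)]
We may pass to a subsequence along which $\int w\Delta$ tends to a finite limit $\ell$. Let $w_1$ be smooth, with $0\le w_1\le w$ and with compact support in the interior of $K\cap\Theta_+\cap\{w>0\}$. Apply Proposition~\ref{p:finite} with $u=2w_1\beta/I_2$. Since $w$ is bounded away from zero on the support of $w_1$, the last two terms tend to zero. Hence
\[
\int w_1\Gamma\le\int w_1\sqrt{\Gamma\Delta}+o(1)
\le\Bigl(\int w_1\Gamma\Bigr)^{1/2}\Bigl(\int w\Delta\Bigr)^{1/2}+o(1).
\]
Thus $\int w_1\Gamma\le\ell$. The supremum of the left side over $w_1$ is $\int w\Gamma$.
\end{proof}

\section{Attaining the Bound}\label{s:upper}

Classically, the information missing from the maximum likelihood estimator is recovered by recording an approximately ancillary statistic as well. The quantum versions of these two statistics are in general incompatible. We add a quadratic term to the likelihood equation which makes them nearly compatible, and then measure both. The added term accounts for the loss $\Gamma$.

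\subsection{An Estimator and an Ancillary}

Let $\mathcal S$ be the real space of self-adjoint $d\times d$ matrices, with the trace inner product. For smooth functions on $\mathcal S$, define
\[
\{f,g\}(\sigma)=\tr\bigl(\sigma\,(\nabla f(\sigma)\wedge\nabla g(\sigma))\bigr).
\]
This bracket is antisymmetric and obeys the product and chain rules. By \emph{the curve} we mean the set of $\rho(\theta)$ with $\theta$ in a small neighbourhood of $K$. A function is \emph{flat} if it and its gradient vanish on the curve. The product of two functions which vanish on the curve is flat.

Choose smooth functions $\chi,\tilde\chi$ with values in $[0,1]$ and compact support in $\Theta_+$, such that $\tilde\chi=1$ near the support of $\chi$. Put
\[
B(\theta)=-\tilde\chi\,\beta D/I_2,\qquad
\Psi(\sigma,\theta)=\tr(\sigma L(\theta))-\tr(\sigma^{\otimes2}B(\theta)).
\]
The matrix $B$ is centred, and $2\tr(\rho^{\otimes2}B^2)=\tilde\chi^2\Gamma$. Centring implies that $\tr(\sigma^{\otimes2}B)=\tr((\sigma-\rho)^{\otimes2}B)$. So at $\sigma=\rho(\theta)$ we have
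\[
\Psi=0,\qquad\nabla_\sigma\Psi=L,\qquad\partial_\theta\Psi=-I .
\]
The curve is embedded, so the implicit function theorem gives a smooth function $t$ near it with
\[
\Psi(\sigma,t(\sigma))=0,\qquad t(\rho(\theta))=\theta,\qquad\nabla t(\rho(\theta))=L/I .
\]
This is the estimator. A first version of the ancillary is
\[
z_0(\sigma)=(\partial_\theta\Psi)(\sigma,t(\sigma))+I(t(\sigma)).
\]
It vanishes on the curve, where its gradient is
\begin{equation}\label{e:gradz}
\nabla z_0=\dot L+2\tr_1((\dot\rho\otimes\one)B)+cL .
\end{equation}
The scalar $c$ is determined by $\tr(\dot\rho\,\nabla z_0)=0$. By (\ref{e:N}) and (\ref{e:gradz}), the function $u=\{t,z_0\}$ satisfies
\[
u(\rho(\theta))=I^{-1}\tr((\rho\wedge L)\nabla z_0)=I^{-1}(\beta+\tr(NB))=I^{-1}\beta\,(1-\tilde\chi).
\]

We work for the moment in the region where $t(\sigma)$ lies in the interior of $\{\tilde\chi=1\}$. There $u$ vanishes on the curve. Define
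\[
g(\sigma)=\frac{I\,\tr((\sigma-\rho)(\rho\wedge L))}{\tr((\rho\wedge L)^2)},
\]
with $\rho$, $L$ and $I$ evaluated at $t(\sigma)$. On the curve, $g=0$ and $\{t,g\}=1$. Put $z_1=z_0-gu+\frac12g^2\{t,u\}$. The product rule gives
\[
\{t,z_1\}=(1-\{t,g\})\,(u-g\{t,u\})+\tfrac12g^2\{t,\{t,u\}\},
\]
which is flat. So is $z_1-z_0$. Now let $z=\chi(t)z_1$, extended by zero outside this region. Since $\{t,\chi(t)\}=0$,
\begin{equation}\label{e:flat}
\{t,z\}\quad\text{and}\quad z-\chi(t)z_0\quad\text{are flat.}
\end{equation}
Finally, multiply $t$ and $z$ by a smooth cut-off equal to one near the curve, so that they become compactly supported functions on $\mathcal S$.

Expand $\Psi(\sigma,\theta)$ in its second argument about $t=t(\sigma)$:
\[
\Psi(\sigma,\theta)=(\theta-t)(z_0-I(t))+\tfrac12(\theta-t)^2\,\partial_\theta^2\Psi(\sigma,t)+O(|\theta-t|^3).
\]
With $\delta=\sigma-\rho(\theta)$, this and (\ref{e:flat}) give
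\begin{equation}\label{e:expand}
\Lambda_\theta(t(\sigma),z(\sigma))=\tr(\delta L)-\tr(\delta^{\otimes2}B_1)+O(\|\delta\|^3),
\end{equation}
where
\begin{align*}
\Lambda_\theta(t,z)&=I(\theta)(t-\theta)+b(\theta)(t-\theta)^2-z(t-\theta),\\
b(\theta)&=\dot I(\theta)+\tfrac12\partial_\theta^2\Psi(\rho(\theta),\theta),\\
B_1(\theta)&=B-\tfrac12(1-\chi)(\nabla t\otimes\nabla z_0+\nabla z_0\otimes\nabla t),
\end{align*}
the gradients being taken at $\rho(\theta)$. Because $\Gamma$ is bounded, (\ref{e:gradz}) shows that $B_1$ is bounded on $K$ by a constant \emph{not depending on $\chi$ or $\tilde\chi$}. Other constants in this section may depend on these functions.

\subsection{From Functions to Observables}

Write $\bar A=A^{[n]}/n$ and $\Phi(A)=e^{\ii\bar A}=(e^{\ii A/n})^{\otimes n}$. For a smooth, compactly supported, real function $f(\sigma)=\int_{\mathcal S}\hat f(A)e^{\ii\tr(\sigma A)}\dd A$, define the observable
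\[
\Op(f)=\int_{\mathcal S}\hat f(A)\,\Phi(A)\dd A .
\]
Its norm is at most $\int|\hat f|$. We extend $\Op$ linearly by $\Op(1)=\one$. This is the Weyl quantisation of a linear Poisson structure \citep{rieffel90}. We prove the two estimates that we need. Let $(e_a)$ be an orthonormal basis of $\mathcal S$, and put $e_a^0=e_a-\tr(\rho e_a)\one$ and $X_a=(e_a^0)^{[n]}/n$.

\begin{lem}\label{l:weyl}
For fixed $f$ and $g$, we have in operator norm
\begin{equation}\label{e:prod}
\Op(f)\Op(g)=\Op(fg)+\frac{\ii}{2n}\Op(\{f,g\})+O(n^{-2}).
\end{equation}
With partial derivatives $f_a$ and $f_{ab}$ taken at $\rho(\theta)$,
\begin{equation}\label{e:taylor}
\Op(f)=f(\rho)\one+\sum_af_aX_a+\tfrac12\sum_{a,b}f_{ab}X_aX_b+O_\theta(n^{-3/2}).
\end{equation}
Moreover $\Op(f)=O_\theta(n^{-1/2})$ if $f$ vanishes on the curve, and $\Op(f)=O_\theta(n^{-1})$ if $f$ is flat.
\end{lem}

\begin{proof}
Since $\|\bar A\|\le\|A\|$, Duhamel's formula shows that the first two derivatives of $\Phi$ on $\mathcal S$ have norm at most one. Let $r=1+\|A\|+\|A'\|$. If $r\le n/4$, the Baker--Campbell--Hausdorff formula on one copy gives $\Phi(A)\Phi(A')=\Phi(A'')$, with $A''$ self-adjoint and
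\[
A''=A+A'-\frac1{2n}A\wedge A'+O(r^3n^{-2}).
\]
Consequently
\[
\Phi(A)\Phi(A')=\Phi(A+A')-\frac1{2n}\Phi'(A+A')[A\wedge A']+O(r^4n^{-2}).
\]
This also holds for $r>n/4$, since each term is then $O(r^4n^{-2})$. Integrate against the rapidly decreasing function $\hat f(A)\hat g(A')$. The first term gives $\Op(fg)$. For the second, note that
\[
\{f,g\}(\sigma)=\ii\iint\hat f(A)\hat g(A')\,
\frac{\partial}{\partial\epsilon}\,e^{\ii\tr(\sigma(A+A'+\epsilon A\wedge A'))}\Big|_{\epsilon=0}\dd A\dd A' .
\]
This identifies the Fourier transform of $\{f,g\}$, and shows that
\[
\Op(\{f,g\})=\ii\iint\hat f(A)\hat g(A')\,\Phi'(A+A')[A\wedge A']\dd A\dd A' .
\]
Thus (\ref{e:prod}) holds.

Next write $\Phi(A)=e^{\ii\tr(\rho A)}\exp(\ii\sum_aA_aX_a)$ and expand the last exponential. By the spectral theorem and (\ref{e:mom}), the remainder after the terms of degree less than $k$ is $O_\theta(\|A\|^kn^{-k/2})$. Integrating against $\hat f$ with $k=3,1,2$ gives the remaining assertions.
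\end{proof}

\subsection{The Measurement}

Let $T=\Op(t)$ and $Z=\Op(z)$. We measure $Z$ weakly with a von Neumann pointer, and then measure $T$. Take an ancilla $L^2(\mathbb R,\mathrm dy)$ with state vector
\[
\varphi(y)=(2\pi)^{-1/4}\epsilon^{1/2}e^{-\epsilon^2y^2/4},\qquad\epsilon=n^{-5/8}.
\]
Put $q=\ii\,\mathrm d/\mathrm dy$, $V\psi=\psi\otimes\varphi$ and $\alpha_y(X)=e^{\ii yZ}Xe^{-\ii yZ}$. Conjugating the commuting observables $T$ and $q$ by the unitary $e^{-\ii yZ}$ gives the commuting observables
\[
\tilde T=\alpha_y(T),\qquad\tilde Z=Z+q .
\]
Let $P$ be their joint spectral measure, and let $M_n=V^*PV$. This measurement does not depend on $\theta$.

\begin{lem}\label{l:pointer}
$\Lambda_\theta(\tilde T,\tilde Z)V=V\Op(\Lambda_\theta(t,z))+O_\theta(n^{-9/8})$.
\end{lem}

\begin{proof}
Let $f_0$ be $t$ or $t^2$, and put $f_{j+1}=\{f_j,z\}$. By (\ref{e:flat}), $f_1$ is flat, and so $f_2$ vanishes on the curve. By (\ref{e:prod}), in operator norm and uniformly in $y$,
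\[
\partial_y\alpha_y(\Op(f_j))=\alpha_y(\Op(f_j)\wedge Z)=n^{-1}\alpha_y(\Op(f_{j+1}))+O(n^{-2}).
\]
Start from the bound $\|\Op(f_3)\|\le C$ and integrate in $y$, using Lemma~\ref{l:weyl} at $y=0$. We obtain in turn
\begin{align*}
\|\alpha_y(\Op(f_2))\|_\theta&\le C(n^{-1/2}+|y|n^{-1}),\\
\|\alpha_y(\Op(f_1))\|_\theta&\le C(n^{-1}+y^2n^{-2}),\\
\|\partial_y\alpha_y(\Op(f_0))\|_\theta&\le C(n^{-2}+y^2n^{-3}).
\end{align*}
Also $T^2=\Op(t^2)+O(n^{-2})$ in operator norm. Hence, for $k=1,2$,
\[
\|\alpha_y(T^k)-T^k\|_\theta\le C\bigl((1+|y|)n^{-2}+|y|^3n^{-3}\bigr).
\]
Under the density $\varphi^2$, the variable $y$ is normal with standard deviation $n^{5/8}$. So
\begin{equation}\label{e:dist}
(\tilde T^k-T^k)V=O_\theta(n^{-9/8}),\qquad k=1,2 .
\end{equation}

For the mixed term we have
\[
\tilde Z(\tilde T-\theta)V-VZ(T-\theta)=Z(\tilde T-T)V+q(T-\theta)V+q(\tilde T-T)V .
\]
The first term on the right is $O_\theta(n^{-9/8})$ by (\ref{e:dist}). The second has norm $\frac12\epsilon\|T-\theta\|_\theta\le Cn^{-9/8}$. The third is the function
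\[
y\mapsto\ii\varphi(y)\bigl(\partial_y\alpha_y(T)-\tfrac12\epsilon^2y\,(\alpha_y(T)-T)\bigr),
\]
which is $O_\theta(n^{-7/4})$ by the bounds above. Finally, $Z(T-\theta)=\Op(z(t-\theta))+O_\theta(n^{-2})$, by (\ref{e:prod}) and the flatness of $\{z,t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:joint}(ii)]
The function $\Lambda_\theta(t,z)$ is a linear combination of $1,t,t^2,z,tz$ with coefficients bounded on $K$. So (\ref{e:taylor}) applies to it uniformly in $\theta$. Write $B_1=\sum b_{ab}\,e_a\otimes e_b$, with $b_{ab}=b_{ba}$. By (\ref{e:expand}),
\[
n\Op(\Lambda_\theta(t,z))=S-n\sum_{a,b}b_{ab}X_aX_b+O_\theta(n^{-1/2}).
\]
Separating the terms which involve two copies from those which involve one gives
\[
n\sum_{a,b}b_{ab}X_aX_b=\frac2n\sum_{k<l}B_2^{(kl)}+\bar W,
\]
where $B_2=\sum b_{ab}\,e_a^0\otimes e_b^0$ and $W=\sum b_{ab}\,e_a^0e_b^0$. The matrix $B_2$ is centred, and $\bar W=\tr(\rho W)\one+O_\theta(n^{-1/2})$.

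Apply Lemma~\ref{l:dist} with $f=n\Lambda_\theta+\tr(\rho W)$. By Lemma~\ref{l:pointer} and (\ref{e:pairs}),
\begin{equation}\label{e:final}
\sqrt{\Delta(\theta;M_n)}\le\sqrt{2\tr(\rho^{\otimes2}B_2^2)}+C_\chi n^{-1/8},\qquad\theta\in K,
\end{equation}
where $C_\chi$ depends on $\chi$ and $\tilde\chi$. The first term on the right is bounded independently of these functions. Where $\chi=1$ we have $B_2=B_1=B$, and that term equals $\sqrt\Gamma$.

If $K\subset\Theta_+$, take $\chi=1$ on $K$. In general, take $\chi_m=1$ on $\{\theta\in K:I_2\ge1/m\}$, and let $m$ tend to infinity with $n$ so slowly that $C_{\chi_m}n^{-1/8}\to0$. Then (\ref{e:final}) gives the assertion.
\end{proof}

\section{Adaptive Measurements}\label{s:adapt}

The conditional scores of the successive outcomes of an adaptive measurement $M$ are martingale differences. Hence
\begin{equation}\label{e:chain}
\Delta(\theta;M)=\sum_{j=1}^n\E_\theta\,\Delta(\theta;M_j),
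\end{equation}
where the losses on the right are for one copy.

\subsection{Every Measurement is Tuned to a Parameter Value}

\begin{lem}\label{l:tuned}
Let $0<k<\kappa(\theta_0)$. There is an open interval $U$ containing $\theta_0$ with the following property. To each measurement $M$ on one copy there corresponds a number $\tau(M)$ such that
\[
\Delta(\theta;M)\ge k\,(\theta-\tau(M))^2\qquad\text{for all }\theta\in U .
\]
\end{lem}

\begin{proof}
We first show that, for $U$ small enough and all $M$,
\begin{equation}\label{e:two}
\sqrt{\Delta(\theta;M)}+\sqrt{\Delta(\theta';M)}\ge\sqrt k\,|\theta'-\theta|,\qquad\theta,\theta'\in U .
\end{equation}
Suppose not. Then there is a sequence of violations $(M,\theta,\theta')$ with $\theta,\theta'\to\theta_0$. Put $\delta=\theta'-\theta$, and mark quantities at $\theta'$ by a prime. By positivity of $\rho$, the residuals $R$ and $R'$ have operator norm $O(|\delta|)$. The matrix
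\[
V^*s(P)s'(P)V=(L-G)(L'-G')+R^*R'-GG'
\]
is self-adjoint. It follows that
\[
\bigl[L-G,\ \delta^{-1}(L'-L)-\delta^{-1}(G'-G)\bigr]=O(|\delta|).
\]
Along a subsequence, $\delta^{-1}(G'-G)$ converges to a self-adjoint $G_0$ with $\|G_0\|_{\theta_0}^2\le k$. In the limit, $\dot L(\theta_0)-G_0$ commutes with $L(\theta_0)$. This gives $\kappa(\theta_0)\le k$, a contradiction.

By (\ref{e:two}), the closed intervals with centres $\theta\in U$ and radii $\sqrt{\Delta(\theta;M)/k}$ meet in pairs. So the supremum $\tau(M)$ of their left endpoints belongs to all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adapt}(i)]
Take $k$ and $U$ as in Lemma~\ref{l:tuned}, with $I$ bounded on $U$. Let $\psi$ be smooth and supported in $U$, with $\int\psi^2=1$. The supremum defining $\tau(M_j)$ may be taken over rational $\theta$. So $\tau(M_j)$ is a statistic of the first $j-1$ outcomes, whose Fisher information is at most $(j-1)I$. The van Trees inequality \citep{gl95} gives
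\[
\int\psi^2\,\E_\theta(\tau(M_j)-\theta)^2\dd\theta\ \ge\ \Bigl((j-1)\sup_UI+4\int\dot\psi^2\Bigr)^{-1}.
\]
Summing over $j$ in (\ref{e:chain}), we obtain
\[
\int\psi^2\Delta\ \ge\ \frac{k}{\sup_UI}\log n-O(1).
\]

Now let $h$ be continuous with $0\le h\le\kappa/I$, and let $\epsilon>0$. By what has just been shown, every point of $K$ has a neighbourhood such that
\[
\liminf_n\frac1{\log n}\int\psi^2\Delta\ \ge\ \int\psi^2(h-\epsilon)
\]
for all smooth $\psi$ supported in that neighbourhood and in the interior of $K$. At points where $\kappa=0$ this is trivial. A finite partition of unity by squares of smooth functions extends the inequality to all smooth $\psi$ supported in the interior of $K$. Finally, approximate $w$ from below by such functions $\psi^2$, approximate the lower semicontinuous function $\kappa/I$ from below by $h$, and let $\epsilon\to0$.
\end{proof}

\subsection{A Recursive Design}

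Let $M^\tau$ be the simple joint measurement of the commuting observables $L(\tau)$ and $Y(\tau)$. By Lemma~\ref{l:dist},
\begin{equation}\label{e:step}
\Delta(\theta;M^\tau)\le\|L(\theta)-L(\tau)-(\theta-\tau)Y(\tau)\|_\theta^2
\le\kappa(\tau)(\theta-\tau)^2+C|\theta-\tau|^3 .
\end{equation}
It remains to choose $\tau$ efficiently, which we do by stochastic approximation. We use the following lemma of \citet{chung54}, which is proved by induction. If $c>a>0$ and $y_{j+1}\le(1-c/j)y_j+Cj^{-a-1}$ for all large $j$, then $y_j\le C'j^{-a}$.

\begin{proof}[Proof of Theorem~\ref{t:adapt}(ii)]
Suppose first that $\theta$ lies in a short closed subinterval $K'$ of $K$, and choose $\tau_1\in K'$. Measure copy $j$ with $M^{\tau_j}$, and let $\xi_j$ be the observed value of $L(\tau_j)/I(\tau_j)$. Let $\tau_{j+1}$ be the point of $K'$ nearest to $\tau_j+\xi_j/j$. The errors $d_j=\tau_j-\theta$ satisfy $|d_{j+1}|\le|d_j+\xi_j/j|$. The $\xi_j$ are bounded, and given the past,
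\[
\E(\xi_j\mid\text{past})=-d_j+O(d_j^2),\qquad
\E(\xi_j^2\mid\text{past})=1/I(\theta)+O(|d_j|).
\]
If $K'$ is short enough, then $d_j\,\E(\xi_j\mid\text{past})\le-\frac34d_j^2$. So $u_j=\E d_j^2$ and $v_j=\E d_j^4$ satisfy
\[
u_{j+1}\le\Bigl(1-\frac3{2j}\Bigr)u_j+\frac C{j^2},\qquad
v_{j+1}\le\Bigl(1-\frac3j\Bigr)v_j+\frac{Cu_j}{j^2}+\frac C{j^3}.
\]
Hence $u_j\le Cj^{-1}$, $v_j\le Cj^{-2}$ and $\E|d_j|^3\le Cj^{-3/2}$. Using these bounds in the recursion for $u_j$ gives
\[
u_{j+1}\le\Bigl(1-\frac2j\Bigr)u_j+\frac1{j^2I(\theta)}+\frac C{j^{5/2}} .
\]
Chung's lemma, applied to $u_j-1/(jI(\theta))$, now yields $u_j\le1/(jI(\theta))+Cj^{-3/2}$.

By (\ref{e:chain}) and (\ref{e:step}), the total loss is at most $\sum_j\E(\kappa(\tau_j)d_j^2)+C$. This is $O(\log n)$, since $\kappa$ is bounded. If $\kappa$ is continuous on $K'$, then for each $\epsilon>0$
\[
\E(\kappa(\tau_j)d_j^2)\le(\kappa(\theta)+\epsilon)u_j+C_\epsilon v_j .
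\]
Summing over $j$ gives the stated coefficient of $\log n$.

For the whole of $K$, begin by measuring $O(\log n)$ copies with a fixed measurement which has finitely many outcomes and whose distribution determines the state. The model is one-to-one, so by Hoeffding's inequality these outcomes select a short interval which contains $\theta$ with probability at least $1-1/n$. Run the recursion on that interval. The first stage contributes $O(\log n)$ to (\ref{e:chain}), and the event of a wrong selection contributes $O(1)$.
\end{proof}

\section{Other Topics}\label{s:other}

\subsection{Several Parameters and Singular States}

Both lower bounds apply along every smooth embedded curve in a positive model with several parameters. We have not determined the least loss for such models. Several estimators and ancillaries would then have to be measured together. Positivity of the state is used in Lemmas \ref{l:Rdot} and \ref{l:tuned}, and we make no claim that the same constants are optimal for states of lower rank.

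\subsection{Remaining Constants}

For a smooth, non-analytic model in which $\rho$ commutes with $\dot\rho$ on a set of positive measure, Theorem~\ref{t:joint} gives a bounded loss and a lower bound, but we have not shown that the lower bound is attained on that set. For adaptive measurements we have found the order of the loss on every compact interval, but the exact coefficient only on short ones. On a long interval there may be a further cost for excluding distant parameter values.

\subsection{Conclusion}

For positive analytic one-parameter models, the cost of not knowing which measurement to make is governed by the commutator of the quantum score with its derivative. If this commutator vanishes identically, nothing need be lost. If it does not, adaptive measurement loses an amount of order $\log n$. Joint measurement reduces the loss to $2\beta^2/I_2$ in the limit, and no measurement does better on average.

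\begin{thebibliography}{99}

\bibitem[Amari and Nagaoka(2000)]{an00}
Amari, S. and H. Nagaoka (2000). \emph{Methods of Information Geometry}. American Mathematical Society.

\bibitem[Aziz et al.(2026)]{asw26}
Aziz, T., A. Smerzi, and D. Wang (2026). Collective measurement size in multiparameter quantum sensing. arXiv:2612.43993.

\bibitem[Barndorff-Nielsen and Gill(2000)]{bg00}
Barndorff-Nielsen, O. E. and R. D. Gill (2000). Fisher information in quantum statistics. \emph{J. Phys. A} 33, 4481--4490.

\bibitem[Barndorff-Nielsen et al.(2003)]{bgj03}
Barndorff-Nielsen, O. E., R. D. Gill, and P. E. Jupp (2003). On quantum statistical inference. \emph{J. R. Statist. Soc. B} 65, 775--816.

\bibitem[Braunstein and Caves(1994)]{bc94}
Braunstein, S. L. and C. M. Caves (1994). Statistical distance and the geometry of quantum states. \emph{Phys. Rev. Lett.} 72, 3439--3443.

\bibitem[Chung(1954)]{chung54}
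Chung, K. L. (1954). On a stochastic approximation method. \emph{Ann. Math. Statist.} 25, 463--483.

\bibitem[Dasgupta et al.(2026)]{dwc26}
Dasgupta, A., N. A. Warsi, and P. Chatterjee (2026). Cram\'er--Rao efficiency and concentration bounds for quantum U-statistics. arXiv:2609.08745.

\bibitem[Efron(1975)]{efron75}
Efron, B. (1975). Defining the curvature of a statistical problem (with applications to second order efficiency). \emph{Ann. Statist.} 3, 1189--1242.

\bibitem[Fisher(1925)]{fisher25}
Fisher, R. A. (1925). Theory of statistical estimation. \emph{Proc. Cambridge Philos. Soc.} 22, 700--725.

\bibitem[Fujiwara(2006)]{fujiwara06}
Fujiwara, A. (2006). Strong consistency and asymptotic efficiency for adaptive quantum estimation problems. \emph{J. Phys. A} 39, 12489--12504.

\bibitem[Gill and Levit(1995)]{gl95}
Gill, R. D. and B. Y. Levit (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

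\bibitem[Gill and Massar(2000)]{gm00}
Gill, R. D. and S. Massar (2000). State estimation for large ensembles. \emph{Phys. Rev. A} 61, 042312.

\bibitem[Goff(1981)]{goff81}
Goff, S. (1981). Hermitian function matrices which commute with their derivative. \emph{Linear Algebra Appl.} 36, 33--40.

\bibitem[Hayashi and Matsumoto(1998)]{hm98}
Hayashi, M. and K. Matsumoto (1998). Statistical model with measurement degree of freedom and quantum physics (in Japanese). \emph{RIMS K\^oky\^uroku} 1055, 96--110.

\bibitem[Helstrom(1976)]{helstrom76}
Helstrom, C. W. (1976). \emph{Quantum Detection and Estimation Theory}. Academic Press.

\bibitem[Lu and Wang(2021)]{luwang21}
Lu, X.-M. and X. Wang (2021). Incorporating Heisenberg's uncertainty principle into quantum multiparameter estimation. \emph{Phys. Rev. Lett.} 126, 120503.

\bibitem[Miyazaki and Matsumoto(2022)]{mm22}
Miyazaki, J. and K. Matsumoto (2022). Imaginarity-free quantum multiparameter estimation. \emph{Quantum} 6, 665.

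\bibitem[Nagaoka and Fujiwara(2023)]{nf23}
Nagaoka, H. and A. Fujiwara (2023). Autoparallelity of quantum statistical manifolds in light of quantum estimation theory. arXiv:2307.03431.

\bibitem[Ozawa(2004)]{ozawa04}
Ozawa, M. (2004). Uncertainty relations for joint measurements of noncommuting observables. \emph{Phys. Lett. A} 320, 367--374.

\bibitem[Rao(1961)]{rao61}
Rao, C. R. (1961). Asymptotic efficiency and limiting information. \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.} 1, 531--545.

\bibitem[Rieffel(1990)]{rieffel90}
Rieffel, M. A. (1990). Lie group convolution algebras as deformation quantizations of linear Poisson structures. \emph{Amer. J. Math.} 112, 657--685.

\bibitem[Taherpour et al.(2026)]{ttk26}
Taherpour, A., A. Taherpour, and T. Khattab (2026). Global minimax readout of a qubit direction. arXiv:2608.16840.

\bibitem[Young(1975)]{young75}
Young, T. Y. (1975). Asymptotically efficient approaches to quantum-mechanical parameter estimation. \emph{Information Sciences} 9, 25--42.

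\end{thebibliography}

\end{document}
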